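# Entropy along the heat flow: the MMSE conjecture and the limits of complete monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We disprove the MMSE conjecture of Guo, Wu, Shamai and Verdú. A continuum of smooth symmetric densities on the line, with all moments finite, have exactly the same entropy at every time of the heat flow. In contrast, we prove the conjecture for symmetric subgaussian laws. We also determine all limits of entropy power curves in unrestricted dimension. In particular, the Gaussian completely monotone inequality of order $m$ holds in all dimensions if and only if $m\le2$.

## 1. Introduction

Throughout, $X$ is a random vector in $\mathbb R^d$ with finite variance, $Z$ is an independent standard Gaussian, and $h$ is differential entropy. Put
$$h_X(t)=h(X+\sqrt t\,Z),\qquad N_X(t)=\frac{e^{2h_X(t)/d}}{2\pi e}.$$
Two questions about $h_X$ have driven the subject (see the survey [L2]): which inequalities does it satisfy, and does it determine $X$?

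### Which inequalities hold?

Shannon's entropy power inequality shows that $N_X(t)-t$ is nondecreasing, and Costa [Co] proved that $N_X$ is concave. The Gaussian completely monotone conjecture of Cheng and Geng [CG], which has its roots in work of McKean [McK], asserts that
$$(-1)^{m-1}h_X^{(m)}(t)\ge0\quad\text{for all }t>0.\tag{GCM$_m$}$$
It holds for $m\le2$ in all dimensions, for $m=3$ and $d\le4$ [GYG], and for $m\le4$ and $d=1$ [CG]. For log-concave $X$ in any dimension, Toscani [T] proved it for $m=3$ and Wang [W] for $m\le5$.

Gu and Sellke [GS] disproved it for $m=5$, $d=1$. It also fails for log-concave laws at large orders [GS, Z2]. Zou, Fan, Gao and Wang [Z1] showed that the Fisher information $2h_X'$ need not be log-convex when $d\ge2$. They left open whether it is always convex, which is the case $m=3$.

**Theorem 1.**

(a) *A function $N:(0,\infty)\to[0,\infty)$ is a pointwise limit of entropy powers $N_{X_n}$, in arbitrary dimensions, if and only if $N$ is concave and $N(t)-t$ is nondecreasing.*

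(b) *For every $d\ge625$ there is a finitely supported $X$ in $\mathbb R^d$ that violates $(\mathrm{GCM}_m)$ for every $m\ge3$. In particular, Fisher information need not be convex along the heat flow.*

So the inequalities of Shannon and Costa are the only dimension-free constraints on these curves. Log-concavity is indispensable in Wang's theorem at each of the orders 3, 4 and 5.

### Does the entropy determine the law?

Let $d=1$. By the I-MMSE formula [GSV], knowing $h_X$ is equivalent to knowing
$$\operatorname{mmse}_X(s)=\mathbb E\big(X-\mathbb E[X\mid\sqrt sX+Z]\big)^2\qquad\text{for all }s\geq 0.$$
The *MMSE conjecture* [GWSV] asserts that this function determines the law of $X$ up to translation and reflection.

Ledoux [L1] proved it among moment-determined laws with nonnegative cumulants. Mansanarez, Poly and Swan [MPS] treated symmetric moment-determined laws under sign or nonvanishing conditions on the cumulants. Their criteria were not known to cover even all symmetric three-point laws.

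**Theorem 2 (the MMSE conjecture is false).**

(a) *There is a continuum of distinct symmetric laws on $\mathbb R$ with the same function $h_X$ on $[0,\infty)$. They have positive real-analytic densities and the same finite moments of all orders. Such a family exists in every Wasserstein-2 neighbourhood of every symmetric law of finite variance.*

(b) *There are real random variables $X,Y$ with all moments finite such that $h_X=h_Y$ on $[1,\infty)$ but not on $(0,\infty)$. Hence $h_X$ need not be real-analytic on $(0,\infty)$.*

Complete monotonicity would imply analyticity, so (b) shows that even this qualitative consequence fails. Analyticity is proved in [GWSV] under additional hypotheses. For analyticity at the endpoint $s=0$, see Zhang [Zh].

Call $X$ *subgaussian* if $\mathbb Ee^{cX^2}<\infty$ for some $c>0$.

**Theorem 3.** *Let $X,Y$ be real and subgaussian, with $h_X=h_Y$. Then $|\mathbb Ee^{i\xi X}|=|\mathbb Ee^{i\xi Y}|$ for all real $\xi$. If $X$ is symmetric, then $Y$ has the law of a translate of $X$.*

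For symmetric laws the MMSE conjecture is therefore true with subgaussian tails, and false when only finiteness of all moments is assumed. We do not settle the nonsymmetric subgaussian case, and the dimension 625 is not optimized.

Sections 2 and 3 prove Theorems 1 and 3. Sections 4–7 prove Theorem 2. We write $\gamma_s$ for the centred Gaussian density with covariance $sI$.

## 2. Proof of Theorem 1

We use Derrida's generalized random energy model [D]. Phase transitions in the MMSE of random and hierarchical codes are known [MGS, BS]. We give a direct proof of the quantitative estimate we need.

Fix $0\le P_0<\dots<P_n$ and positive integers $q_0,\dots,q_n$ with $q_n=1$ and $q_{j+1}\mid q_j$. Take a tree with $q_j$ vertices at level $j$, in which all vertices of a level have equally many children. Place the root (level $n$) at $0\in\mathbb R^d$. Place each vertex of level $j<n$ at its parent's position plus an independent Gaussian of covariance $(P_{j+1}-P_j)I$.

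Given this random configuration, let $X$ be a uniformly chosen leaf plus a Gaussian of covariance $P_0I$. Set
$$\psi_j(t)=\log q_j+\tfrac d2\log\big(2\pi e(t+P_j)\big),\qquad\psi=\min_j\psi_j.$$
We claim that, averaging over configurations,
$$0\le\psi(t)-\mathbb E\,h_X(t)\le\log(n+1)+\mathbb E\max_j\xi_j,\tag{1}$$
where the $\xi_j$ are centred, have variance $d/2$, and are nonnegatively correlated.

Let $Y=X+\sqrt tZ$, and let $x_j$ be the position of the level-$j$ ancestor of the chosen leaf. Unconditionally, $Y-x_j$ has density $\gamma_{t+P_j}$. Revealing this ancestor lowers the entropy by at most $\log q_j$, which gives $\mathbb Eh_X(t)\le\psi_j(t)$.

For the other bound, let $f$ be the density of $Y$ given the configuration. Condition on the chosen leaf, on $x_0,\dots,x_n$, and on $Y$. At most $q_0/q_j$ leaves have their nearest common ancestor with the chosen leaf at level $j$. Each is conditionally Gaussian around $x_j$, with covariance $(P_j-P_0)I$. The conditional mean of $f(Y)$ is therefore at most
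$$\sum_jq_j^{-1}\gamma_{t+P_j}(Y-x_j)=\sum_je^{-\psi_j(t)+\xi_j},\qquad\xi_j=\frac d2-\frac{|Y-x_j|^2}{2(t+P_j)}.$$
Jensen's inequality applied to $\mathbb Eh_X(t)=-\mathbb E\log f(Y)$ proves (1). The correlations are nonnegative because squares of centred jointly Gaussian variables are nonnegatively correlated.

**Part (a).** Necessity follows from the inequalities of Shannon and Costa.

For sufficiency, let $d\to\infty$ with $q_j^{2/d}\to a_j$, where $a_0>\dots>a_n=1$. For each configuration, the Gaussian maximum entropy bound gives
$$h_X(t)\le\log q_j+\tfrac d2\log\big(2\pi e(t+\widehat P_j)\big).$$
Here $\widehat P_j$ is the mean of $|X-x_j|^2/d$ given the configuration, and $\widehat P_j\to P_j$ in $L^1$. Thus $\mathbb E(h_X(t)-\psi(t))_+=o(d)$. Together with (1), this shows that
$$N_X(t)\to\min_ja_j(t+P_j)\quad\text{in probability, for each }t.$$

Now let $N$ satisfy the conditions of (a). Its tangent lines have slope at least 1 and nonnegative intercept. So $N$ is a pointwise limit of minima of finitely many tangent lines and a line $t+P$ with $P$ large. After redundant lines are discarded, these minima have the form above. A diagonal argument gives convergence at rational $t$, and monotonicity extends it to all $t$.

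**Part (b).** Take $n=1$ and $P_0=0$, and define $P_1$ by $q_0=(1+P_1)^{d/2}$. As $q_0\to\infty$,
$$\psi(t)-\psi(1)\to\tfrac d2\min(\log t,0).$$
Also $\mathbb E\max(\xi_0,\xi_1)=\frac12\mathbb E|\xi_0-\xi_1|\le\sqrt d/2$. By (1),
$$\mathbb E\big[h_X(\tfrac54)-3h_X(1)+3h_X(\tfrac34)-h_X(\tfrac12)\big]\le-\tfrac d2\log\tfrac{32}{27}+2\sqrt d+4\log2+o(1).$$
Since $\frac12\log\frac{32}{27}>0.0849$, this is negative for $d\ge625$ and $q_0$ large. Some configuration therefore has $h_X'''(t)<0$ at some $t$.

Finally, for a fixed $X$ and $m\ge4$, $(\mathrm{GCM}_m)$ implies $(\mathrm{GCM}_{m-1})$. Indeed, $(-1)^{m-2}h_X^{(m-1)}$ is then nonincreasing, and its limit at infinity must be zero because $h_X(t)=O(\log t)$. So our $X$ violates every order $m\ge3$. ∎

## 3. Proof of Theorem 3

From now on $d=1$. For $X\sim\mu$, define the mutual information
$$F_\mu(s)=h(\sqrt sX+Z)-h(Z),\qquad\text{so that}\qquad h_X(t)=F_\mu(1/t)+\tfrac12\log(2\pi et).$$
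Put $\ell(y,s)=\mathbb Ee^{yX-sX^2/2}$. Since $sX+\sqrt sZ$ has density $\gamma_s(y)\ell(y,s)$,
$$F_\mu(s)=\frac s2\,\mathbb EX^2-\int_{\mathbb R}\gamma_s(y)\,(\ell\log\ell)(y,s)\,dy.\tag{2}$$

Let $X$ be centred and subgaussian. Then $\ell$ is holomorphic for $y\in\mathbb C$ and small $|s|$. The function $P(y)=\ell(y,0)\ell(-y,0)$ is even and entire, of order at most two. We recover its zeros from a Borel transform of the expansion of $F_\mu$ at $s=0$.

Near $(0,0)$, write the even part in $y$ of $\ell\log\ell$ as
$$V(y,s)=\sum_pV_p(y)s^p=\sum_{n,p}v_{n,p}\,y^{2n}s^p.$$
For real $y$ and $0\le s\le1$ we have $|\ell\log\ell|\le Ce^{Cy^2}$. So the region outside any fixed neighbourhood of $y=0$ contributes exponentially little to (2) as $s\downarrow0$. By Taylor's theorem, the integral in (2) has the asymptotic expansion $\sum_jb_js^j$, where
$$b_j=\sum_{n+p=j}(2n-1)!!\,v_{n,p},\qquad b_0=b_1=0.$$
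Hence $F_\mu$ determines $\mathbb EX^2$ and all the $b_j$. It therefore determines the germ
$$\Theta(y)=\sum_j\frac{b_j\,y^{2j}}{(2j-1)!!}=V_0(y)+y\sum_{p\ge1}\frac1{(p-1)!}\int_0^y\Big(\frac{y^2-w^2}2\Big)^{p-1}V_p(w)\,dw.\tag{3}$$
The second equality is the beta integral, applied to each monomial.

Let $\Gamma$ be a piecewise smooth loop based at $0$ that avoids the zeros of $P$. For some $\delta>0$, both $\ell(\pm y,s)$ are nonzero for $y$ near $\Gamma$ and $|s|\le\delta$. Thus $V$ continues analytically along $\Gamma$, and Cauchy's inequality gives $|V_p|\le C\delta^{-p}$ along the way. Because of the factorials, the right side of (3), with integrals taken along $\Gamma$, converges locally uniformly and continues $\Theta$ along $\Gamma$.

On returning to $y=0$, every term with $p\ge1$ vanishes. Since $\ell(0,0)=1$, the final value of $\Theta$ is
$$\frac12\oint_\Gamma\frac{P'(y)}{P(y)}\,dy.$$
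So $F_\mu$ determines the zeros of $P$, with multiplicities. By Hadamard's theorem and the identities $P(0)=1$, $P'(0)=0$, $P''(0)=2\mathbb EX^2$, it determines $P$. As $P(i\xi)=|\mathbb Ee^{i\xi X}|^2$, the first assertion follows.

In particular, $X$ and $Y$ have the same even cumulants. Ledoux [L1] (see also [MPS, §2.2]) proved that, for laws with all moments finite and $n\ge3$,
$$\operatorname{mmse}^{(n-1)}(0)=-\kappa_n^2-R_n(\kappa_2,\dots,\kappa_{n-1}),$$
where the $\kappa_j$ are the cumulants and $R_n$ is a universal polynomial. If $X$ is symmetric, induction gives $\kappa_n(Y)=0$ for all odd $n\ge3$. Subgaussian laws are determined by their moments, which completes the proof. ∎

## 4. Three estimates

The proof of Theorem 2 is a rapidly convergent iteration. Given laws whose entropy curves nearly agree, we cancel the discrepancy by adding light, distant clusters of atoms. This creates a new and much smaller discrepancy. The main difficulty is to produce corrections oscillating at frequency $\omega$ in $\log s$ while losing only a factor $e^{O(\sqrt\omega)}$. Section 5 achieves this with a three-point law whose entropy has a complex singularity close to the real axis.

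**Notation.** Put $\varphi_\mu(\tau)=F_\mu(e^\tau)$. Translating or reflecting $\mu$ leaves $\varphi_\mu$ unchanged. Dilating $\mu$ by $e^{-\sigma/2}$ replaces it by $\varphi_\mu(\tau-\sigma)$. We have $0\le F_\mu(s)\le\frac12\log(1+s\operatorname{Var}\mu)$ and $F_\mu\le H(\mu)$, where $H$ is Shannon entropy.

Two laws are *$k$-matched* if their moments agree up to order $k$. A law has *depth at most $W$* if it is finitely supported and every atom has mass at least $e^{-W}$. The positive constants $C,c$ are absolute, and $C_k,c_k$ depend only on $k$.

**Lemma 4.** *Let $\mu,\mu'$ have finite variance, and let $\nu=\mu-\mu'$.*

(a) *If $\mu,\mu'$ are $k$-matched, then*
$$|F_\mu(s)-F_{\mu'}(s)|^2\le C_k\int|\sqrt s\,x|^{k+1}(1+sx^2)\,d|\nu|.$$
*If also $\nu$ is supported in an interval of length $2R$ and $sR^2\le1$, then $|F_\mu(s)-F_{\mu'}(s)|\le C_k(sR^2)^{k/4}$.*

(b) *If $\nu$ is finitely supported, then $|F_\mu-F_{\mu'}|\le C\sum_x|\nu\{x\}|^{1/2}$.*

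(c) *If $\mu=\sum_{j=1}^np_j\mu_j$ is a mixture, then*
$$0\le H(p)+\sum_jp_jF_{\mu_j}(s)-F_\mu(s)\le H(p).$$
*If the $\mu_j$ are supported in intervals at mutual distance at least $L$, the middle expression is at most $Cne^{-sL^2/16}$.*

(d) *$F_\mu(s)$ is continuous under weak convergence with bounded second moments.*

*Proof.* Let $f,f'$ be the two densities of $\sqrt sX+Z$. They take values in $[0,1]$, where $x\log x$ is $\frac12$-Hölder. By Cauchy–Schwarz,
$$|F_\mu-F_{\mu'}|\le C\int|f-f'|^{1/2}\le C\Big(\int(1+y^2)|f-f'|\Big)^{1/2}.$$
For (a), apply Taylor's formula of order $k$ in $w=\sqrt sx$ to $\gamma_1(y-w)$. The remainder has $L^1((1+y^2)dy)$ norm at most $C_k|w|^{k+1}(1+w^2)$. The second claim follows after a translation.

Part (b) follows from subadditivity of the square root. For (d), the densities converge pointwise, and $\int_{|y|>a}\sqrt f=O(a^{-1/2})$ uniformly.

In (c), the middle expression is the conditional entropy of the index $j$ given $\sqrt sX+Z$. Guessing the nearest interval fails with probability at most $2e^{-sL^2/8}$, so Fano's inequality gives the bound. ∎

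**Lemma 5.** *Let $W\ge2$. If $\mu$ has depth at most $W$, then $F_\mu$ extends holomorphically to $|\arg s|\le1/(4W)$, and $|F_\mu|\le CW$ there.*

*The same holds on the part $|s|\le\Lambda$ of this sector if $\mu$ has atoms at $\pm1$, an exceptional atom at $0$ of mass at most $e^{-\Lambda}$ with $\Lambda\ge6W$, and all other atoms of mass at least $e^{-W}$.*

*Proof.* Write $\mu=\sum w_j\delta_{a_j}$, $E_j=(x-a_j)^2/2$ and $Q=\sum w_je^{-sE_j}$. Then
$$F_\mu(s)=-\frac12-\sqrt{\frac s{2\pi}}\int Q\log Q\,dx.$$
Let $E_*(x)$ be the least $E_j$ among the non-exceptional atoms, and put $S=e^{sE_*}Q$. Let $s=u+iv$ with $|v|\le u/(3W)$.

The non-exceptional terms of $S$ with $u(E_j-E_*)\le3W$ have argument in $[-1,1]$, and one of them is at least $e^{-W}$. The remaining non-exceptional terms have total modulus at most $e^{-3W}$. For the exceptional atom, $E_*\le E_j+\frac12$, so its term has modulus at most $e^{-\Lambda+u/2}\le e^{-3W}$.

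Thus $\operatorname{Re}S\ge e^{-W}/4$ and $|S|\le2$. So $\log Q=-sE_*+\log S$ is holomorphic in $s$, with modulus at most $|s|E_*+CW$. Integrating this bound against $|Q|\le\sum w_je^{-uE_j}$ proves the lemma. ∎

**Lemma 6.** *Let $f$ be holomorphic on a closed disc of radius $r$ with real centre $x$. If $|f|\le B$ on the disc and $|f|\le\varepsilon$ on its real diameter, then $|f(x+iy)|\le\varepsilon^{1/3}B^{2/3}$ for $|y|\le r/2$.*

This is the classical two-constants theorem in a half-disc. At these points the diameter has harmonic measure at least $1-\frac4\pi\arctan\frac12>\frac13$.

## 5. Test pairs at every frequency

Write $\widehat G(z)=\int_{\mathbb R}G(\tau)e^{-z\tau}d\tau$. If $A,B$ are finitely supported and $k$-matched, and $G=\varphi_A-\varphi_B$, then
$$\widehat G(z)=\int_0^\infty(F_A-F_B)(s)\,s^{-z-1}ds.$$
By Lemma 4(a), this is holomorphic for $0<\operatorname{Re}z<k/4$.

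**Proposition 7.** *Let $k\ge100$ and $D=k/100$. For each $l\in\mathbb Z$ there are $k$-matched laws $A_l,B_l$, of depth at most $\sqrt{|l|}+C_k$ and supported in $|x|\le C_k(1+|l|)$, such that $G_l=\varphi_{A_l}-\varphi_{B_l}$ satisfies*
$$|\widehat G_l(z)|\ge c_ke^{-9\sqrt{|l|}}\quad\text{on}\quad\Pi_l=\{2\le\operatorname{Re}z\le2+D,\ |\operatorname{Im}z-l|\le2D\}.$$
*The laws $A_0,B_0$ are symmetric.*

*Proof.* Steps 1–4 treat $|l|$ large in terms of $k$. Set $\Lambda=\sqrt{|l|/3}$. By conjugation it suffices to consider
$$z=\beta-i\omega,\qquad2\le\beta\le2+D,\qquad2\Lambda^2\le\omega\le4\Lambda^2.$$
Then $|s^{-z}|=|s|^{-\beta}e^{-\omega\arg s}$. Put $\alpha=\arctan(4/\Lambda)$.

**Step 1: continuation for a three-point law.** Let
$$\lambda=b\big(\tfrac12\delta_{-1}+e^{-\Lambda}\delta_0+\tfrac12\delta_1\big),\qquad b=(1+e^{-\Lambda})^{-1}.$$
Put $a=e^{s/2-\Lambda}=\cosh u$. For $s>0$ we take $u\in[0,\infty)\cup i[0,\pi/2)$. The function $\ell$ factors:
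$$\ell(y,s)=be^{-s/2}(\cosh y+\cosh u)=2be^{-s/2}\cosh\tfrac{y+u}2\cosh\tfrac{y-u}2.$$
Let $\Xi(y)=\log\cosh(y/2)$, which is holomorphic for $|\operatorname{Im}y|<\pi$. Formula (2), the symmetry $y\mapsto-y$ and a shift of contour give
$$F_\lambda(s)=\tfrac{(1+b)s}2-\log(2b)-2b\,\Psi(s,u),\tag{4}$$
where
$$\Psi(s,u)=e^{-s/2}\int_{\mathbb R}\gamma_s(y+u)\big(\cosh(y+u)+\cosh u\big)\,\Xi(y)\,dy.$$
The function $\Psi$ is holomorphic for $\operatorname{Re}s>0$ and $u\in\mathbb C$, and it is even in $u$.

Let $s_0=2\Lambda+2\pi i$. The function $u(s)$ continues to the upper half-plane, slit vertically upwards from $s_0$, and is continuous up to the real axis. With principal branches, it is given by

- $\operatorname{arccosh}a$ for $0<\operatorname{Im}s<2\pi$;
- $s/2-\Lambda+\log(1+\sqrt{1-a^{-2}})$ for $\operatorname{Re}s>2\Lambda$;
- $i(\pi/2-\arcsin a)$ for $\operatorname{Re}s<2\Lambda$.

Thus (4) continues $F_\lambda$ to the region $\Omega=\{|s|\ge\Lambda/2,\ 0\le\arg s\le\alpha\}$, slit along $s=s_0+2i\rho$, $0\le\rho\le4-\pi$.

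**Step 2: $|F_\lambda(s)|\le C|s|$ on $\Omega$.** We have
$$e^{-s/2}\gamma_s(y)(\cosh y+a)=\tfrac12\gamma_s(y-s)+\tfrac12\gamma_s(y+s)+e^{-\Lambda}\gamma_s(y).$$
So it suffices to bound $\int\gamma_s(y-w)\Xi(y)dy$ for $w\in\{-u,\pm s-u\}$.

The formulas above give $u=(s/2-\Lambda)\mathbf 1_{\operatorname{Re}s>2\Lambda}+O(1)$. Let $\vartheta=\arg s$. Since $\Lambda\sin\vartheta\le4$, we have $w=e^{i\vartheta}(w_1+iw_2)$ with $|w_1|\le C|s|$ and $|w_2|\le C$.

Rotate the contour to $y=e^{i\vartheta}x$, $x\in\mathbb R$. This is allowed because $\Xi$ is holomorphic and $O(1+|y|)$ for $|\arg(\pm y)|\le\pi/8$. On the new contour,
$$|\gamma_s(y-w)|\le C|s|^{-1/2}e^{-(x-w_1)^2/(4|s|)},$$
and the bound follows.

**Step 3: the jump across the slit.** Near $s_0$, the function $(u-i\pi)^2$ is holomorphic with a simple zero at $s_0$. So the two boundary values of $u$ on the slit are $i\pi\pm v$, where $\cosh v=e^{i\rho}$ and $v^2=2i\rho(1+O(\rho))$. By evenness, the jump of $\Psi$ is, up to sign, $\Psi(s,v+i\pi)-\Psi(s,v-i\pi)$.

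Put $q(y)=\gamma_s(y)(\cosh y-\cosh v)$, an even entire function. Shift the two contours to the edges of the strip $|\operatorname{Im}y|<\pi$, where
$$\Xi(y\pm i\pi)=\log|\sinh(y/2)|\pm\tfrac{i\pi}2\operatorname{sgn}y\qquad(y\in\mathbb R\setminus\{0\}).$$
The difference becomes
$$-i\pi e^{-s/2}\int_{\mathbb R}q(y+v)\operatorname{sgn}y\,dy=i\pi e^{-s/2}\int_{-v}^vq(y)\,dy=-\frac{2\pi i}3\,\frac{e^{-s/2}}{\sqrt{2\pi s}}\,v^3\big(1+O(\rho)\big).$$
Hence $F_\lambda$ jumps by $J\rho^{3/2}(1+O(\rho))$, where $J$ is independent of $\rho$ and $|J|\asymp\Lambda^{-1/2}e^{-\Lambda}$. On the slit we also have
$$(s/s_0)^{-z-1}=e^{-\omega\rho/\Lambda}(1+O(\rho)),$$
because $\omega\le4\Lambda^2$. Both error terms are uniform in $\Lambda$. Since $\omega/\Lambda\to\infty$,
$$\int_0^{4-\pi}\rho^{3/2}(1+O(\rho))e^{-\omega\rho/\Lambda}d\rho\sim\Gamma(\tfrac52)(\omega/\Lambda)^{-5/2}.$$
As $\arg s_0\le\pi/\Lambda$, the integral of $F_\lambda(s)s^{-z-1}$ around the slit has modulus at least
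$$\Lambda^{-C_k}e^{-\Lambda-\pi\omega/\Lambda}.\tag{5}$$

**Step 4: matching moments.** Let $U$ be uniform on $\{\Lambda+1,\dots,\Lambda+k+1\}$, and put $A=\frac12\lambda+\frac12U$. Obtain $B$ by deleting the atom at $0$ and changing the masses on the support of $U$ so that moments $0,\dots,k$ are preserved. By Lagrange interpolation, these changes are at most $C_k\Lambda^ke^{-\Lambda}$. So $B$ is a law of depth at most $C_k$, and the pair has the required depth and support.

By Lemma 5, $F_B$ and $F_U$ are holomorphic and bounded by $C_k$ for $|\arg s|\le c_k$. The same is true of $F_A$ and $F_\lambda$ on the part $|s|\le\Lambda$ of this sector. Write
$$F_A-F_B=\tfrac12F_\lambda+\big(\log2+\tfrac12F_U-F_B\big)-E.\tag{6}$$
By Lemma 4(c), $|E(s)|\le Ce^{-s\Lambda^2/16}$ for $s>0$.

Deform the integral defining $\widehat G(z)$ into two paths. The first is the segment from $0$ to $s_1=\frac\Lambda2e^{i\alpha}$. The second follows the circular arc from $s_1$ to $\Lambda/2$ and then the real axis.

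On the first path, Lemmas 4(a) and 6 give $|F_A-F_B|\le C_k\min(1,\Lambda^2|s|)^{k/12}$. Here Lemma 6 is applied in the variable $\log s$. The same bound holds between this path and the real axis, which justifies the deformation at $0$. The first path therefore contributes at most $\Lambda^{C_k}e^{-\alpha\omega}$.

On the second path, treat the three terms of (6) separately.

- The term $E$ contributes at most $C_ke^{-c\Lambda^3}$, using Lemma 6 on the arc.
- For the bracket, move the path to the ray $\arg s=\alpha$. It contributes at most $C_ke^{-\alpha\omega}$.
- For $\frac12F_\lambda$, move the path to the same ray. By Step 2, this gives half the integral around the slit plus $O(e^{-\alpha\omega})$.

For large $\Lambda$ we have $\alpha\omega\ge3.9\,\omega/\Lambda\ge\pi\omega/\Lambda+1.5\Lambda$. So (5) dominates all the other terms. Since $1+4\pi<14$,
$$|\widehat G(z)|\ge e^{-14\Lambda}\ge e^{-9\sqrt{|l|}}.$$

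**Step 5: the remaining $l$.** It suffices to find one symmetric finitely supported $k$-matched pair whose transform has no zero on a given compact subset of $2\le\operatorname{Re}z\le2+D$.

Let $p>k$ be even, and let $H_p$ be the orthonormal Hermite polynomial. For small $\varepsilon>0$, the laws $B=\gamma_1$ and $A=(1+\varepsilon H_p)\gamma_1$ are $k$-matched. Put $r=s/(1+s)$. Since the variances agree, Mehler's formula shows that $F_B(s)-F_A(s)$ is the relative entropy of $(1+\varepsilon r^{p/2}H_p)\gamma_1$ with respect to $\gamma_1$.

Hence $\varepsilon^{-2}(F_B-F_A)$ lies in $[0,r^p]$ and tends to $r^p/2$ as $\varepsilon\to0$. Uniformly on the strip,
$$\varepsilon^{-2}\widehat G(z)\to-\frac{\Gamma(z)\Gamma(p-z)}{2\Gamma(p)}.$$
The limit has no zeros. Fix $\varepsilon$ so small that $\widehat G$ has no zero on the compact set.

Now let $B^{(n)}$ be the $n$-point Gauss–Hermite quadrature, and put $A^{(n)}=(1+\varepsilon H_p)B^{(n)}$. Each moment of these symmetric measures eventually equals the corresponding moment of $B$ or $A$. So they are $k$-matched laws for large $n$, and they converge weakly to $B$ and $A$.

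By Lemma 4(d), the differences $F_{A^{(n)}}-F_{B^{(n)}}$ converge pointwise. By Lemma 4(a) and the variance bound, they are dominated by $C_k\min(s^{k/4},s)$. Their transforms therefore converge uniformly on the strip, and a large $n$ gives the required pair. ∎

## 6. Approximating a small analytic function

**Proposition 8.** *Let $N\ge1$ and $k\ge1000N$, and let $W$ be sufficiently large in terms of $k$ and $N$. Let $0\le T\le2W$ and $\theta=1/(8W)$. Suppose that $g$ is real on $\mathbb R$, is holomorphic on $|\operatorname{Im}\tau|\le\theta$, and satisfies there*
$$|g(\tau)|\le e^{-175W}\min\big(1,e^{k(\operatorname{Re}\tau+T)/24}\big).\tag{7}$$
*Then there are at most $W^9$ pairs of $k$-matched laws $(A^j,B^j)$, and real numbers $c_j$ with $|c_j|\le e^{-3W}$, such that*
$$\Big|g(\tau)-\sum_jc_j(\varphi_{A^j}-\varphi_{B^j})(\tau)\Big|\le e^{-NW}\qquad\text{for all }\tau\le1.$$
*All these laws have depth at most $5\sqrt N\,W$ and are supported in $|x|\le e^{T/2+201NW/k}$.*

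*Proof.* Shifting the line of integration to $\operatorname{Im}\tau=\pm\theta$ gives, for $2\le\operatorname{Re}z\le2+D$,
$$|\widehat g(z)|\le2e^{-175W}e^{T\operatorname{Re}z-\theta|\operatorname{Im}z|}.\tag{8}$$
Since $9\sqrt x-\theta x\le162W$ for $x\ge0$, Proposition 7 yields
$$|\widehat g(z)/\widehat G_l(z)|\le C_ke^{-13W}e^{T\operatorname{Re}z}\quad\text{on }\Pi_l.\tag{9}$$

**Splitting the frequencies.** Let $\rho=2NW/D^2$, and define
$$\zeta_l(z)=\sqrt{\rho/\pi}\int_{l-1/2}^{l+1/2}e^{\rho(z-2-i\xi)^2}d\xi.$$
On $\operatorname{Re}z=2$, these entire functions are nonnegative and sum to 1. In general,
$$|\zeta_l(2+x+i\omega)|\le\sqrt\rho\,\exp\big(\rho x^2-\rho(|\omega-l|-\tfrac12)_+^2\big).\tag{10}$$
Let $I_l$ be the left side of the rectangle $\Pi_l$. For $|l|\le17NW^2$, set
$$a_l(\sigma)=\frac1{2\pi i}\int_{I_l}\frac{\zeta_l(z)\widehat g(z)}{\widehat G_l(z)}e^{z\sigma}dz.$$
By Fubini's theorem,
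$$\int_{\mathbb R}a_l(\sigma)G_l(\tau-\sigma)\,d\sigma=\frac1{2\pi i}\int_{I_l}\zeta_l(z)\widehat g(z)e^{z\tau}dz.$$
The sum of $\zeta_l\mathbf 1_{I_l}$ over these $l$ lies in $[0,1]$. For $|\operatorname{Im}z|\le16NW^2$ it is within $e^{-\rho D^2}=e^{-2NW}$ of 1. Beyond that range, $e^{-\theta|\operatorname{Im}z|}\le e^{-2NW}$. Fourier inversion and (8) therefore give
$$\Big|g(\tau)-\sum_l\int a_l(\sigma)G_l(\tau-\sigma)\,d\sigma\Big|\le e^{-2NW}\qquad(\tau\le1).\tag{11}$$

**Bounds on the factors.** By (9),
$$|a_l(\sigma)|\le e^{-8W}e^{2\operatorname{Re}\sigma}\qquad\text{for }|\operatorname{Im}\sigma|\le W^{-3}.\tag{12}$$
Put $\sigma_-=-T-2\rho D=-T-400NW/k$. For real $\sigma\le\sigma_-$, replace $I_l$ by the other three sides of $\Pi_l$. If $\operatorname{Re}z=2+x$, then $e^{(\sigma+T)x}\le e^{-2\rho Dx}$. By (10), $|\zeta_l|e^{-2\rho Dx}\le\sqrt\rho\,e^{-\rho D^2}$ on those three sides. Hence
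$$|a_l(\sigma)|\le e^{-8W-2NW}e^{2\sigma}\qquad\text{for }\sigma\le\sigma_-.\tag{13}$$
The test pairs in use have depth at most $\sqrt{17N}\,W+C_k\le5\sqrt N\,W$. Lemmas 4(a), 5 and 6 give
$$|G_l(\tau)|\le W^{C_k}\min\big(1,e^{k\operatorname{Re}\tau/12}\big)\qquad\text{for }|\operatorname{Im}\tau|\le W^{-3}.\tag{14}$$

**Discretization.** Fix $\tau\le1$. By (12) and (14), each integrand in (11) is holomorphic for $|\operatorname{Im}\sigma|\le W^{-3}$ and bounded there by $e^{-|\operatorname{Re}\sigma|}$. By Poisson summation, replacing the integral by its Riemann sum on $W^{-5}\mathbb Z$ costs $O(e^{-2\pi W^2})$.

Discarding the nodes $\sigma<\sigma_-$ costs at most $e^{-2NW}$, by (13) and (14). Discarding the nodes $\sigma>W$ also costs at most $e^{-2NW}$, by (12), (14) and $k/12-2\ge2N$. After summing over $l$, the total error is at most $e^{-NW}$.

At most $W^9$ terms $W^{-5}a_l(\sigma)G_l(\tau-\sigma)$ remain. By (12), their coefficients have modulus at most $e^{-6W}$. We may replace them by their real parts, since $g$ and $G_l$ are real. Finally, $G_l(\tau-\sigma)$ is the difference function of the pair $(A_l,B_l)$ dilated by $e^{-\sigma/2}$. This pair is supported in
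$$|x|\le C_k(1+|l|)e^{-\sigma_-/2}\le e^{T/2+201NW/k}.\qquad∎$$

## 7. The iteration and the proof of Theorem 2

Fix an absolute constant $K$ so large that $N=1100K+1$ satisfies $5\sqrt N+3\le K$.

A *$(W,k,R,\tau_*)$-family* is a nonempty set of at most $W$ symmetric laws such that:

- each has depth at most $W$ and is supported in $[-R,R]$;
- any two are $k$-matched;
- any two satisfy $|\varphi_\mu-\varphi_{\mu'}|\le e^{-1100W}$ on $(-\infty,\tau_*]$.

**Proposition 9.** *For each integer $k\ge1000N$ there is $W_*(k)$ with the following property. Let $\mathcal F$ be a $(W,k,R,\tau_*)$-family with $W\ge W_*(k)$, $2\le R\le e^W$ and $0\le\tau_*\le1$. Then there is $p\in(0,e^{-W}]$ such that each $\mu\in\mathcal F$ has two distinct successors*
$$\mu^\pm=(1-p)\mu+p\,\nu_\mu^\pm,$$
*where the $\nu_\mu^\pm$ are laws giving no mass to $[-R,R]$. All the successors together form a $(KW,k+1,R',\tau')$-family, with*
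$$R'=Re^{300NW/k},\qquad\tau'=\tau_*-2W^{-1/3}.$$

*Proof.* All estimates are for $W$ large in terms of $k$.

**Step 1: approximating the discrepancies.** Fix $\mu_0\in\mathcal F$. For $\mu\in\mathcal F$ put $E_\mu=\varphi_{\mu_0}-\varphi_\mu$. Let $T=2\log R$ and $\theta=1/(8W)$. The hypothesis, combined with Lemma 4(a) by a geometric mean, gives
$$|E_\mu(\tau)|\le C_ke^{-550W}\min\big(1,e^{k(\tau+T)/8}\big)\qquad(\tau\le\tau_*).$$
By Lemma 5, $|E_\mu|\le CW$ for $|\operatorname{Im}\tau|\le2\theta$. So Lemma 6 gives
$$|E_\mu(\tau)|\le e^{-180W}\min\big(1,e^{k(\operatorname{Re}\tau+T)/24}\big)$$
for $|\operatorname{Im}\tau|\le\theta$ and $\operatorname{Re}\tau\le\tau_*-2\theta$.

To handle the rest of the strip, use the entire cutoff
$$\chi(\tau)=\int_0^\infty\gamma_1\Big(x+\frac{\tau-\tau_*+W^{-1/3}}\theta\Big)dx.$$
It satisfies $|\chi(\tau)|\le2\chi(\operatorname{Re}\tau)$ for $|\operatorname{Im}\tau|\le\theta$. On the real line, $0\le\chi\le1$. Moreover $\chi\le e^{-W^{4/3}}$ for $\tau\ge\tau_*-2\theta$, and $1-\chi\le e^{-W^{4/3}}$ for $\tau\le\tau'$.

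Thus $\chi E_\mu$ satisfies (7). Proposition 8 supplies pairs and coefficients, indexed by disjoint sets $\mathcal J_\mu$, such that
$$\Big|\varphi_\mu+\sum_{j\in\mathcal J_\mu}c_j(\varphi_{A^j}-\varphi_{B^j})-\varphi_{\mu_0}\Big|\le2e^{-NW}\quad\text{on }(-\infty,\tau'].\tag{15}$$

**Step 2: placing the clusters.** We create a list of slots. Their masses and positions are the same for all successors, and only the law placed in each slot varies. Let $m=e^{-2W}$, and put
$$S=2\sum_\mu|\mathcal J_\mu|+k+4\le W^{11},\qquad p=Sm.$$

- Each index $j$ gets two slots, of masses $m+(1-p)c_j/2$ and $m-(1-p)c_j/2$. The successors of $\mu$ fill them with $(A^j,B^j)$ if $j\in\mathcal J_\mu$, and with $(B^j,A^j)$ otherwise.
- Two slots of mass $m$ are filled with the test pair $(A_0,B_0)$ for the sign $+$, and with $(B_0,A_0)$ for the sign $-$. This makes the two successors distinct.
- The last $k+2$ slots have mass $m$ and are filled with $\delta_0$.

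Let $p_i$ be the mass and $\lambda_i$ the law in slot $i$. Put
$$R_1=Re^{201NW/k},\qquad\Delta=8NW/k,\qquad L=R_1e^\Delta.$$
Each $\lambda_i$ is supported in $[-R_1,R_1]$. Writing $\operatorname{Sym}$ for the average of a measure and its reflection, define
$$\widetilde\mu^\pm=(1-p)\mu+\operatorname{Sym}\sum_{i=1}^Sp_i\,(\lambda_i*\delta_{iL}).$$
This is a mixture of $2S+1$ components, supported in intervals at mutual distance at least $L/2$.

**Step 3: comparing the curves.** Let $s=e^\tau$ with $\tau\le\tau'$.

Suppose first that $sR_1^2\ge e^{-\Delta}$, so that $sL^2\ge e^\Delta$. By Lemma 4(c), up to an error $CS\exp(-e^\Delta/64)\le e^{-NW}$, the function $\varphi_{\widetilde\mu^\pm}$ equals a common constant plus $(1-p)\varphi_\mu+\sum_ip_i\varphi_{\lambda_i}$. By the choice of slots, this is a function common to all successors plus
$$(1-p)\Big(\varphi_\mu+\sum_{j\in\mathcal J_\mu}c_j(\varphi_{A^j}-\varphi_{B^j})\Big).$$
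By (15), any two of the new curves differ by at most $6e^{-NW}$.

Suppose instead that $sR_1^2\le e^{-\Delta}$. Pass from one new law to another by replacing one component at a time. Corresponding components are $k$-matched, so Lemma 4(a) bounds the total change by
$$(2S+1)C_ke^{-k\Delta/4}\le e^{-NW}.$$

**Step 4: matching one more moment.** If $k+1$ is odd, this moment vanishes by symmetry, and we take $\mu^\pm=\widetilde\mu^\pm$.

Suppose that $k+1$ is even. For a signed measure whose moments $0,\dots,k$ vanish, the moment of order $k+1$ is invariant under translation. So the moments of order $k+1$ of the laws $\widetilde\mu^\pm$ differ by at most $2R_1^{k+1}$.

On the last $k+2$ slots, consider the signed measure with masses $(-1)^i\binom{k+1}i$, $0\le i\le k+1$, and symmetrize it. Its moments $0,\dots,k$ vanish, and its next moment is $(k+1)!\,L^{k+1}$. Adding a multiple of it to each $\widetilde\mu^\pm$, with coefficient of modulus at most $2e^{-8NW}$, makes all these laws $(k+1)$-matched. Call the results $\mu^\pm$. By Lemma 4(b), each curve changes by at most $C_ke^{-4NW}$.

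The curves now differ by at most $7e^{-NW}\le e^{-1100KW}$ on $(-\infty,\tau']$. Every atom has mass at least $\frac m4e^{-5\sqrt NW}\ge e^{-KW}$. The supports lie in $|x|\le(S+1)L\le R'$, and there are at most $2W\le KW$ laws. ∎

### Passing to the limit

Start from a $(W_0,k_0,R_0,1)$-family, with $k_0=\lceil1000N\rceil$, $R_0\ge2$ and $W_0$ large. Put $W_n=K^nW_0$. Let $k_{n+1}=k_n+1$ if $W_{n+1}\ge W_*(k_n+1)$, and $k_{n+1}=k_n$ otherwise. Then $k_n\to\infty$.

We can apply Proposition 9 indefinitely. Indeed, $\sum_n2W_n^{-1/3}\le1$ for large $W_0$, and the radii satisfy
$$\log R_{n+1}=\log R_0+\sum_{j\le n}\frac{300NW_j}{k_j}\le\log R_0+\frac{W_n}3.\tag{16}$$
The equality also shows that $\log R_{n+1}=o(W_n)$.

Each initial law and each infinite sequence of signs gives a sequence of successors $\mu_n$. For every $q\geq 0$,
$$\int(1+|x|^q)\,d|\mu_{n+1}-\mu_n|\le2e^{-W_n}(1+R_{n+1}^q),\tag{17}$$
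and the right side is summable. So $\mu_n$ converges, in total variation and in all moments, to a symmetric law $\mu_\infty$.

All these limits have the same moments, because $k_n\to\infty$. By Lemma 4(d), they have the same $\varphi$ on $(-\infty,0]$, that is, the same $h_X$ on $[1,\infty)$.

The restriction of $\mu_\infty$ to $[-R_n,R_n]$ is a positive multiple of $\mu_n$. Different sign sequences therefore give different limits.

### Proof of Theorem 2(a)

Start from a single symmetric finitely supported law $\mu$. We obtain a continuum of distinct symmetric laws with the same moments and the same $h_X$ on $[1,\infty)$. Convolve each with $\gamma_1$. The laws remain distinct and still have equal moments. They now have positive real-analytic densities, and their entropy curves agree on $[0,\infty)$. Distinct symmetric laws are neither translates nor reflections of one another, so the MMSE conjecture fails.

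By (16) and (17) with $q=2$, the limits $\mu_\infty$ approach $\mu$ in Wasserstein-2 distance as $W_0\to\infty$, uniformly in the signs. Apply the construction to $\mu$ dilated by $1/\varepsilon$, and then dilate the results by $\varepsilon$. The added Gaussian then has variance only $\varepsilon^2$. Symmetric finitely supported laws are dense among symmetric laws of finite variance, so the last assertion of (a) follows.

### Proof of Theorem 2(b)

Let $(A_0,B_0)$ be the symmetric test pair for $k_0$, and let $\delta=\sup_{\mathbb R}|\varphi_{A_0}-\varphi_{B_0}|>0$. Given a large $W_0$, shrink both laws by a common factor until they form a $(W_0,k_0,2,1)$-family. This is possible by Lemma 4(a), and it changes neither their depth nor $\delta$.

By Lemma 4(c) and the bound $F_\mu\le H(\mu)$, step $n$ of the iteration changes each curve, uniformly on $\mathbb R$, by at most
$$H(p,1-p)+pKW_n\le e^{-W_n/2}.$$
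For $W_0$ large, these bounds sum to less than $\delta/4$. Let $X$ and $Y$ have limit laws descending from the two initial laws. Then $h_X=h_Y$ on $[1,\infty)$, but $\sup_{t>0}|h_X(t)-h_Y(t)|\ge\delta/2$. By the identity theorem, $h_X$ and $h_Y$ cannot both be real-analytic on $(0,\infty)$. ∎

## References

- [BS] R. Bustin, S. Shamai, *MMSE of "bad" codes*, IEEE Trans. Inform. Theory 59 (2013).
- [CG] F. Cheng, Y. Geng, *Higher order derivatives in Costa's entropy power inequality*, IEEE Trans. Inform. Theory 61 (2015).
- [Co] M. Costa, *A new entropy power inequality*, IEEE Trans. Inform. Theory 31 (1985).
- [D] B. Derrida, *A generalization of the random energy model which includes correlations between energies*, J. Physique Lett. 46 (1985).
- [GS] Y. Gu, M. Sellke, *A counterexample to the Gaussian completely monotone conjecture*, arXiv:2605.11656.
- [GSV] D. Guo, S. Shamai, S. Verdú, *Mutual information and minimum mean-square error in Gaussian channels*, IEEE Trans. Inform. Theory 51 (2005).
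- [GWSV] D. Guo, Y. Wu, S. Shamai, S. Verdú, *Estimation in Gaussian noise: properties of the minimum mean-square error*, IEEE Trans. Inform. Theory 57 (2011).
- [GYG] L. Guo, C.-M. Yuan, X.-S. Gao, *Lower bounds on multivariate higher order derivatives of differential entropy*, Entropy 24 (2022).
- [L1] M. Ledoux, *Heat flow derivatives and minimum mean-square error in Gaussian noise*, IEEE Trans. Inform. Theory 62 (2016).
- [L2] M. Ledoux, *Differentials of entropy and Fisher information along heat flow: a brief review of some conjectures*, manuscript.
- [McK] H. P. McKean, *Speed of approach to equilibrium for Kac's caricature of a Maxwellian gas*, Arch. Rational Mech. Anal. 21 (1966).
- [MGS] N. Merhav, D. Guo, S. Shamai, *Statistical physics of signal estimation in Gaussian noise: theory and examples of phase transitions*, IEEE Trans. Inform. Theory 56 (2010).
- [MPS] P. Mansanarez, G. Poly, Y. Swan, *Derivatives of entropy and the MMSE conjecture*, IEEE Trans. Inform. Theory 70 (2024); arXiv:2311.04831.
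- [T] G. Toscani, *A concavity property for the reciprocal of Fisher information and its consequences on Costa's EPI*, Physica A 432 (2015).
- [W] G. Wang, *A higher-order Otto calculus approach to the Gaussian completely monotone conjecture*, arXiv preprint (2024).
- [Z1] J. Zou, L. Fan, J. Gao, J. Wang, *A hexagonal counterexample to log-convexity of Fisher information along the heat flow*, arXiv:2605.18081.
- [Z2] J. Zou, L. Fan, J. Gao, J. Wang, *An explicit family of log-concave counterexamples to the Gaussian completely monotone conjecture*, arXiv:2608.30275.
- [Zh] Y. Zhang, *Zero-SNR analyticity of the scalar MMSE is equivalent to Gaussianity*, arXiv:2609.15048.
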